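\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Hecke}{{\mathcal H}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\ulambda}{{\boldsymbol{\lambda}}}
\newcommand{\umu}{{\boldsymbol{\mu}}}
\newcommand{\unu}{{\boldsymbol{\nu}}}
\newcommand{\ukappa}{{\boldsymbol{\kappa}}}
\newcommand{\ualpha}{{\boldsymbol{\alpha}}}
\newcommand{\ubeta}{{\boldsymbol{\beta}}}
\newcommand{\uempty}{{\boldsymbol{\emptyset}}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[The Dipper-James-Murphy conjecture via chains of cores]
{The Dipper-James-Murphy conjecture\\ via chains of cores}
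\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multipartition is Kleshchev exactly when its boundary can be
pieced together from the boundaries of a decreasing chain of cores. This
gives a short proof, directly from the definitions, that Kleshchev
multipartitions are restricted. The Dipper-James-Murphy conjecture for Hecke
algebras of type $B_n$ follows, together with its extension to all levels.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, a primitive $e^{th}$ root of unity $q\in F$ with $e\geq2$,
and integers $s_1,\dots,s_l$. The Ariki-Koike algebra $\Hecke_n$ has
generators $T_0,\dots,T_{n-1}$, which satisfy the braid relations of type
$B_n$ and
$$
(T_0-q^{s_1})\cdots(T_0-q^{s_l})=0,\qquad (T_k-q)(T_k+1)=0\quad(1\leq k<n).
$$
If $l=2$ and $(s_1,s_2)=(m,0)$, then changing the sign of $T_0$ identifies
$\Hecke_n$ with the Hecke algebra of type $B_n$ with parameters $Q=-q^m$ and
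$q$. Each $l$-partition $\ulambda$ of $n$ has a Specht module $S^\ulambda$,
with a quotient $D^\ulambda$ that is simple or zero. In type $B_n$, Dipper,
James and Murphy \cite{DJM} observed that $D^\ulambda\neq0$ if $\ulambda$ is
\emph{restricted}, a condition on residue sequences of tableaux, and they
conjectured the converse. Ariki \cite{A} later showed that
$D^\ulambda\neq0$ if and only if $\ulambda$ is \emph{Kleshchev}. What
remained of the conjecture was thus the combinatorial assertion that
Kleshchev bipartitions are restricted.

Ariki and Jacon \cite{AJ} proved this assertion. Their main step is that a
Kleshchev bipartition stays Kleshchev when a certain run of its lowest
removable $i$-nodes is deleted. They check this by a case analysis on the
abacus, using the criterion of Ariki, Kreiman and Tsuchioka \cite{AKT}, which
in turn rests on Littelmann's path model and on Demazure crystals. For
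arbitrary $l$, Hu \cite{Hu} treated multi-cores and the case where $q$ is not
a root of unity, and Hu, Zhou and Wang \cite{HZW} treated $e=2$. Jacon
\cite{J} obtained the general case by following staggered sequences of nodes
through crystal isomorphisms, starting from FLOTW multipartitions.

Here we prove that Kleshchev multipartitions are restricted, for all $e$ and
$l$, using only Young diagrams. To each unit step of the boundary of
$\ulambda$ we try to attach a core whose boundary contains that step, in such
a way that the cores decrease along the boundary. We call such a family a
\emph{chain} for $\ulambda$. One operation, reflecting the cores in an
interval of the chain, shows that the existence of a chain is preserved both
by adding good nodes and by the deletions of Ariki and Jacon. No crystal
isomorphism, path model or abacus algorithm is needed. The opposite
implication, from restricted to Kleshchev, was known before \cite{AJ}. As
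there, we deduce it from the representation theory of $\Hecke_n$.

The deletions, and the use of a lexicographic order to pass from them to the
conjecture, are taken from \cite{AJ}. Chains are modelled on the defining
chains of standard monomial theory, and reflecting an interval imitates
Littelmann's root operators \cite{L}. Through the path model, chains of cores
already occur in \cite{AKT} and \cite{Hu}. The point that appears to be new
is to index the chain by the boundary of $\ulambda$ itself, so that no
translation between paths and partitions is required.

Section 2 contains the definitions and the two results that we quote. Chains
are studied in Section 3, and the conjecture is deduced in Section 4.

\section{Preliminaries}

\subsection{First definitions}\label{first}
A \emph{multipartition} is an $l$-tuple of partitions
$\ulambda=(\lambda^{(1)},\dots,\lambda^{(l)})$. We identify it with its set
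of \emph{nodes} $(a,b,c)$, where $a\geq1$ and $1\leq b\leq\lambda^{(c)}_a$.
Its \emph{rank} is the number of nodes. A node is \emph{addable} or
\emph{removable} if adding or removing it yields a multipartition. Rows are
listed from top to bottom, first those of $\lambda^{(1)}$, then those of
$\lambda^{(2)}$, and so on.

A \emph{diagonal} is a pair $p=(c,d)$ with $1\leq c\leq l$ and $d\in\Z$. We
write $p\pm1=(c,d\pm1)$. The node $(a,b,c)$ lies on the diagonal
$(c,b-a+s_c)$. If $i=d+e\Z$, we call $(c,d)$ an \emph{$i$-diagonal}, and the
nodes on it are \emph{$i$-nodes}, or nodes of \emph{residue} $i$. A
\emph{step} is a pair $(c,t)$ with $t\in\Z+\frac12$, and its \emph{ends} are
the diagonals $(c,t\pm\frac12)$. The two steps with end $p=(c,d)$ are
$p^\pm=(c,d\pm\frac12)$. Diagonals and steps are ordered from \emph{left} to
\emph{right} by
$$
(c,t)<(c',t')\quad\Longleftrightarrow\quad
c>c',\ \text{ or }\ c=c'\text{ and }t<t'.
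$$

The \emph{profile} of $\ulambda$ is the function
$$
h_\ulambda(c,d)=|d-s_c|+2\,\#\{\text{nodes of $\ulambda$ on the diagonal }(c,d)\}.
$$
Its graph is the boundary of the diagram drawn in the Russian convention. It
goes up or down by $1$ along each step, and $\ulambda\subseteq\umu$ if and
only if $h_\ulambda\leq h_\umu$. We say that $\ulambda$ has a \emph{valley}
at $p$ if $h_\ulambda(p\pm1)=h_\ulambda(p)+1$ for both signs, and a
\emph{peak} if $h_\ulambda(p\pm1)=h_\ulambda(p)-1$ for both signs. Valleys
and peaks are called \emph{corners}. The valleys are the diagonals of the
addable nodes, and the peaks are those of the removable nodes. Adding a node
on $p$ raises $h_\ulambda(p)$ by $2$ and changes no other value.

As $e\geq2$, no two $i$-diagonals are adjacent. Hence adding or removing
$i$-nodes does not change which $i$-diagonals are corners.

\subsection{Kleshchev multipartitions}
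The \emph{$i$-signature} of $\ulambda$ is the word obtained by reading the
corners on $i$-diagonals from left to right, writing $A$ for a valley and $R$
for a peak. It lists the addable and removable $i$-nodes from the lowest to
the highest. A letter $R$ is \emph{normal} if, for each $A$ to its left, the
letters strictly between the two include more $R$'s than $A$'s. The node of
the rightmost normal $R$, if there is one, is the \emph{good} $i$-node.

\begin{defn}
The \emph{Kleshchev} multipartitions are defined recursively: they are the
empty multipartition $\uempty$, and those $\ulambda$ having a good node
$\gamma$ for which $\ulambda\setminus\{\gamma\}$ is Kleshchev.
\end{defn}

\subsection{The Dipper-James-Murphy conjecture}
For multipartitions of equal rank, the \emph{dominance order} is defined by
$\unu\trianglelefteq\ulambda$ if
$$
\sum_{c'<c}|\nu^{(c')}|+\sum_{a'\leq a}\nu^{(c)}_{a'}\leq
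\sum_{c'<c}|\lambda^{(c')}|+\sum_{a'\leq a}\lambda^{(c)}_{a'}
\quad\text{for all $c$ and all $a\geq0$.}
$$
A \emph{standard tableau} of shape $\ulambda$ is a way of building $\ulambda$
from $\uempty$ by adding one addable node at a time. The residues of the
nodes, in the order in which they are added, form its \emph{residue
sequence}. We call this a residue sequence \emph{of $\ulambda$}.

\begin{defn}
A multipartition $\ulambda$ is \emph{restricted} if one of its residue
sequences is not a residue sequence of any $\unu\lhd\ulambda$.
\end{defn}

\begin{conj}[\cite{DJM} for $l=2$; see \cite{Hu} for general $l$]\label{conj}
The Kleshchev multipartitions and the restricted multipartitions coincide.
\end{conj}

We quote two facts about $\Hecke_n$. Neither is used in proving that
Kleshchev multipartitions are restricted.
\begin{itemize}
\item[(H1)] (\cite{DJM,DJMa,JM}.) The nonzero $D^\ulambda$ represent the
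simple $\Hecke_n$-modules without repetition. Every composition factor of
$S^\ulambda$ is some $D^\unu$ with $\unu\trianglelefteq\ulambda$. The
simultaneous generalized eigenvalues of the Jucys-Murphy elements on
$S^\ulambda$ are the tuples $(q^{i_1},\dots,q^{i_n})$, where
$(i_1,\dots,i_n)$ runs over the residue sequences of $\ulambda$.
\item[(H2)] (\cite{AM}.) The number of simple $\Hecke_n$-modules equals the
number of Kleshchev multipartitions of rank $n$.
\end{itemize}

\section{Properties of Kleshchev multipartitions}

\subsection{Cores}
Let $\sigma_i\ulambda$ be obtained from $\ulambda$ by simultaneously adding
all addable $i$-nodes and removing all removable $i$-nodes. In this paper, a
\emph{core} is a multipartition of the form
$\sigma_{i_1}\cdots\sigma_{i_r}\uempty$ with $r\geq0$. For $l>1$ this asks
more than that each component be an $e$-core; see \cite{F,JL} for these
objects. The next two lemmas are well known. The second is the lifting
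property of the Bruhat order in diagram form; compare the proof of
\cite[Prop.~4.4]{AKT}.

\begin{lem}\label{core}
No core has both an addable $i$-node and a removable $i$-node.
\end{lem}
\begin{proof}
For each core $\ukappa$ there is a permutation $w$ of $\Z+\frac12$, with
$w(t+e)=w(t)+e$, such that $h_\ukappa$ goes down along the step $(c,t)$
exactly when $w(t)<s_c$. Indeed, the identity works for $\uempty$, and
passing to $\sigma_i\ukappa$ exchanges the values $w(d-\frac12)$ and
$w(d+\frac12)$ for all $d\in i$. Now $w(d+\frac12)-w(d-\frac12)$ is the same
for all $d\in i$. It is positive if $\ukappa$ has a valley on an
$i$-diagonal, and negative if $\ukappa$ has a peak on one.
\end{proof}

\begin{lem}\label{lift}
Let $\ualpha\subseteq\ubeta$. If $\ubeta$ has no addable $i$-node, then
$\sigma_i\ualpha\subseteq\ubeta$. If $\ualpha$ has no removable $i$-node,
then $\ualpha\subseteq\sigma_i\ubeta$.
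\end{lem}
\begin{proof}
An addable node of $\ualpha$ that is not in $\ubeta$ is addable for $\ubeta$.
A removable node of $\ubeta$ that is in $\ualpha$ is removable for $\ualpha$.
\end{proof}

\subsection{Chains}
We say that two multipartitions \emph{agree} at a diagonal if their profiles
take the same value there.

\begin{defn}
A \emph{chain} for $\ulambda$ is a family of cores $\ukappa_x$, indexed by
the steps $x$, such that
\begin{itemize}
\item[(C1)] $\ukappa_x\supseteq\ukappa_y$ whenever $x<y$;
\item[(C2)] $\ukappa_x$ agrees with $\ulambda$ at both ends of $x$.
\end{itemize}
\end{defn}

\begin{exmp}
Let $e=3$, $l=1$ and $s_1=0$. The partition $(2,2)$ and the cores
$(2)=\sigma_1\sigma_0\emptyset$ and $(4,2)=\sigma_0\sigma_2(2)$ have the
following profiles.
$$
\begin{array}{c|rrrrrrr}
d&-2&-1&0&1&2&3&4\\ \hline
(4,2)&2&3&4&3&4&5&4\\
(2,2)&2&3&4&3&2&3&4\\
(2)&2&1&2&3&2&3&4
\end{array}
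$$
Attaching $(4,2)$ to the steps left of $d=1$, and $(2)$ to the others, gives
a chain for $(2,2)$.
\end{exmp}

\begin{lem}\label{start}
If $\ulambda\neq\uempty$ has a chain, then for some $i$ its $i$-signature
begins with $R$.
\end{lem}
\begin{proof}
Let $\gamma=(a,b,c)$ be the last node of the lowest nonempty row, $p$ its
diagonal and $i$ its residue. Put $\ukappa=\ukappa_{p^+}$. By (C2), $\ukappa$
contains $\gamma$. Every node of $\ulambda$ on a diagonal $u\leq p$ has the
form $(a',b',c)$ with $a'\leq a$ and $b'\leq b$, and so lies in $\ukappa$. On
the other hand, $h_\ukappa(u)\leq h_{\ukappa_{u^+}}(u)=h_\ulambda(u)$ for
$u\leq p$. Hence $\ukappa$ agrees with $\ulambda$ at every $u\leq p$, and
also at $p+1$ by (C2). So $\ukappa$ has a peak at $p$, and it has the same
valleys as $\ulambda$ to the left of $p$. By Lemma \ref{core}, none of these
valleys is on an $i$-diagonal.
\end{proof}

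\begin{lem}\label{adapt}
Fix $i$. If $\ulambda$ has a chain, then it has one such that, at each
$i$-diagonal $p$, one of the following holds:
\begin{itemize}
\item[(a)] $\ukappa_{p^-}=\ukappa_{p^+}$, so that this core agrees with
$\ulambda$ at $p-1$, $p$ and $p+1$;
\item[(b)] $\ukappa_{p^-}$ has a valley at $p$, $\ukappa_{p^+}$ has a peak at
$p$, and $\ulambda$ has no corner at $p$.
\end{itemize}
\end{lem}
\begin{proof}
Put $\ubeta=\ukappa_{p^-}$ and $\ualpha=\ukappa_{p^+}$. If $\ubeta$ agrees
with $\ulambda$ at $p+1$, attach $\ubeta$ to both steps $p^\pm$. If not, but
$\ualpha$ agrees with $\ulambda$ at $p-1$, attach $\ualpha$ to both. In the
remaining case, $\ualpha\subseteq\ubeta$ gives
$$
h_\ubeta(p-1)=h_\ulambda(p-1)>h_\ualpha(p-1),\qquad
h_\ubeta(p+1)>h_\ulambda(p+1)=h_\ualpha(p+1).
$$
Since the three profiles coincide at $p$, this is (b). The pairs
$\{p^-,p^+\}$ are disjoint and consist of consecutive steps, so all the
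changes can be made at once, and they preserve (C1) and (C2).
\end{proof}

We call such a chain \emph{$i$-adapted}. The following proposition is the
heart of the proof.

\begin{prop}\label{move}
Let $\ulambda=\umu\sqcup\{\gamma\}$, where $\gamma$ is an $i$-node. Write the
$i$-signatures of $\umu$ and $\ulambda$ as $XAY$ and $XRY$, the displayed
letter being that of $\gamma$.
\begin{enumerate}
\item If $\umu$ has a chain and $X$ does not end with $A$, then $\ulambda$
has a chain.
\item If $\ulambda$ has a chain and $Y$ does not begin with $R$, then $\umu$
has a chain.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p$ be the diagonal of $\gamma$.

(1) Take an $i$-adapted chain for $\umu$. Case (a) holds at $p$, so
$\ukappa_{p^-}=\ukappa_{p^+}$ has a valley at $p$. By Lemma \ref{core} it has
no removable $i$-node. Hence the interval
$$
I=\{x\leq p^+\mid \text{no $\ukappa_z$ with $x\leq z\leq p^+$ has a removable $i$-node}\}
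$$
contains $p^-$ and $p^+$. Put $\ukappa'_x=\sigma_i\ukappa_x$ for $x\in I$,
and $\ukappa'_x=\ukappa_x$ otherwise. Then $\ukappa'_x\supseteq\ukappa_x$ for
all $x$. We show that $(\ukappa'_x)$ is a chain for $\ulambda$.

For (C1), let $x<y$. There is nothing to prove unless $y\in I$. In that case,
by Lemma \ref{lift}, it suffices to find $\ubeta$ with no addable $i$-node
such that $\ukappa'_x\supseteq\ubeta\supseteq\ukappa_y$. If $x\in I$, take
$\ubeta=\ukappa'_x$. If $x\notin I$, some $\ukappa_z$ with $x\leq z<y$ has a
removable $i$-node, and by Lemma \ref{core} we may take $\ubeta=\ukappa_z$.

Condition (C2) holds at $p^\pm$, because $\ukappa_{p^\pm}$ and $\umu$ both
gain the node $\gamma$. It can fail at another step $x$ only if $x\in I$ and
$\ukappa_x$ has a valley at an $i$-diagonal $u<p$ which is an end of $x$.
Suppose this happens. Then $u^+\in I$, which excludes (b) at $u$, so $\umu$
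has a valley at $u$. As $X$ does not end with $A$, $\umu$ has a peak at an
$i$-diagonal $v$ with $u<v<p$. Case (a) holds at $v$, so $\ukappa_{v^+}$ has
a removable $i$-node. This contradicts $v^+\in I$.

(2) The argument is the mirror image of (1). Take an $i$-adapted chain for
$\ulambda$. Now $\ukappa_{p^-}=\ukappa_{p^+}$ has a peak at $p$, so
$$
I=\{x\geq p^-\mid \text{no $\ukappa_z$ with $p^-\leq z\leq x$ has an addable $i$-node}\}
$$
contains $p^\pm$. Define $\ukappa'_x$ as before; this time
$\ukappa'_x\subseteq\ukappa_x$.

For (C1), let $x<y$ with $x\in I$. By Lemma \ref{lift} we need $\ualpha$ with
no removable $i$-node such that
$\ukappa_x\supseteq\ualpha\supseteq\ukappa'_y$. Take $\ukappa'_y$ if
$y\in I$, and otherwise a core $\ukappa_z$, $x<z\leq y$, with an addable
$i$-node.

Condition (C2) for $\umu$ can fail only at a step $x\in I$ such that
$\ukappa_x$ has a peak at an $i$-diagonal $u>p$ which is an end of $x$. Then
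$u^-\in I$ excludes (b) at $u$, so $\ulambda$ has a peak at $u$. As $Y$ does
not begin with $R$, $\ulambda$ has a valley at an $i$-diagonal $v$ with
$p<v<u$. So does $\ukappa_{v^-}$, which contradicts $v^-\in I$.
\end{proof}

\begin{thm}\label{char}
A multipartition is Kleshchev if and only if it has a chain.
\end{thm}
\begin{proof}
Suppose that $\gamma$ is the good $i$-node of $\ulambda$, and write the
$i$-signature as $XRY$ accordingly. Since $\gamma$ is normal, $X$ does not
end with $A$. Also $Y$ does not begin with $R$, for that letter would be
normal too. By Proposition \ref{move}, $\ulambda$ has a chain if and only if
$\ulambda\setminus\{\gamma\}$ has one.

The constant family is a chain for $\uempty$. A nonempty Kleshchev
multipartition has a good node by definition. A nonempty multipartition with
a chain has a normal node by Lemma \ref{start}, and therefore a good node.
Both implications now follow by induction on the rank.
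\end{proof}

For $l=2$, the next statement is the main step of \cite[\S3]{AJ}.

\begin{cor}\label{delete}
Let $\ulambda\neq\uempty$ be Kleshchev. There exist $i$ and $k\geq1$ such
that the $i$-signature of $\ulambda$ begins with $R^k$, and removing these
$k$ nodes leaves a Kleshchev multipartition.
\end{cor}
\begin{proof}
By Theorem \ref{char} and Lemma \ref{start}, some $i$-signature has the form
$R^kY$, where $k\geq1$ and $Y$ does not begin with $R$. Remove the $k$ nodes
from right to left. Proposition \ref{move}(2) applies each time, so the
result has a chain and is Kleshchev.
\end{proof}

\section{Proof of the conjecture}

\subsection{The result}
We express the lexicographic order of \cite[\S4]{AJ} through profiles.

\begin{defn}
Write $\unu\prec\ulambda$ if $\unu\neq\ulambda$ and
$h_\unu(p)<h_\ulambda(p)$ at the leftmost diagonal $p$ where the profiles
differ.
\end{defn}

This is a total order, and
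\begin{equation}\label{dom}
\unu\lhd\ulambda\quad\Longrightarrow\quad\ulambda\prec\unu.
\end{equation}
To see this, let row $a$ of component $c$ be the lowest row in which $\unu$
and $\ulambda$ differ. Dominance gives $\nu^{(c)}_a>\lambda^{(c)}_a$, so the
node $\gamma=(a,\lambda^{(c)}_a+1,c)$ lies in $\unu\setminus\ulambda$. A node
of $\ulambda\setminus\unu$ lies either in an earlier component, or in
component $c$ with a smaller row index and a larger column index than
$\gamma$. In both cases its diagonal is to the right of that of $\gamma$.
This proves \eqref{dom}.

\begin{lem}\label{lex}
Suppose that the $i$-signature of $\ulambda$ begins with $R^k$, and let
$\umu$ be obtained by removing these $k$ nodes. If $\unu'\preceq\umu$, and
$\unu$ is obtained from $\unu'$ by adding $k$ nodes of residue $i$, then
$\unu\preceq\ulambda$.
\end{lem}
\begin{proof}
Suppose that $\ulambda\prec\unu$. Let $p$ be the leftmost diagonal at which
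$h_{\unu'}\neq h_\umu$ or $h_\unu\neq h_\ulambda$. Then
$$
h_{\unu'}(p)\leq h_\umu(p)\leq h_\ulambda(p)\leq h_\unu(p)\leq h_{\unu'}(p)+2,
$$
and the first or the third inequality is strict. All terms have the same
parity, so the other three inequalities are equalities. In particular,
$\unu\setminus\unu'$ has a node on $p$ and $\ulambda\setminus\umu$ has none.
Thus $p$ is an $i$-diagonal, a valley of $\unu'$ and a peak of $\unu$.

To the left of $p$, the sets $\ulambda\setminus\umu$ and $\unu\setminus\unu'$
have the same number of nodes, which is less than $k$. So
$\ulambda\setminus\umu$ has a node to the right of $p$. Its nodes occupy the
first $k$ corners on $i$-diagonals, and $p$ is not among them. Hence $p$ is a
corner of neither $\ulambda$ nor $\umu$.

However, either $\umu$ and $\unu'$ agree at all diagonals up to and including
$p$, or $\ulambda$ and $\unu$ do. In the first case $\unu'\preceq\umu$ gives
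$h_\umu(p+1)\geq h_{\unu'}(p+1)$, so $\umu$ has a valley at $p$. In the
second case $\ulambda\prec\unu$ gives $h_\ulambda(p+1)\leq h_\unu(p+1)$, so
$\ulambda$ has a peak at $p$. Either way we have a contradiction.
\end{proof}

\begin{prop}\label{main}
Every Kleshchev multipartition $\ulambda$ has a residue sequence which is not
a residue sequence of any $\unu\succ\ulambda$. In particular, $\ulambda$ is
restricted.
\end{prop}
\begin{proof}
We use induction on the rank, the case $\ulambda=\uempty$ being trivial. Take
$i$ and $k$ as in Corollary \ref{delete}, and let $\umu$ be the resulting
Kleshchev multipartition. Let $\mathbf j$ be the residue sequence given by
the induction hypothesis for $\umu$. Appending $k$ copies of $i$ to
$\mathbf j$ gives a residue sequence of $\ulambda$. If this is also a residue
sequence of $\unu$, then $\unu$ is obtained by adding $k$ nodes of residue
$i$ to some $\unu'$ which has $\mathbf j$ as a residue sequence. We have
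$\unu'\preceq\umu$ by the choice of $\mathbf j$, so $\unu\preceq\ulambda$ by
Lemma \ref{lex}. The last assertion follows from \eqref{dom}.
\end{proof}

\begin{cor}
For a multipartition $\ulambda$ of rank $n$, the following are equivalent:
\begin{enumerate}
\item $\ulambda$ is Kleshchev;
\item $\ulambda$ is restricted;
\item $D^\ulambda\neq0$.
\end{enumerate}
Thus Conjecture \ref{conj} holds for all $l$, and in particular for Hecke
algebras of type $B_n$.
\end{cor}
\begin{proof}
Proposition \ref{main} shows that (1) implies (2). That (2) implies (3) is
the observation of \cite{DJM}. Namely, by (H1), some simultaneous eigenvalue
of the Jucys-Murphy elements occurs in $S^\ulambda$ but in no $S^\unu$ with
$\unu\lhd\ulambda$. It then occurs in no $D^\unu$ with $\unu\lhd\ulambda$, so
$D^\ulambda$ must be a composition factor of $S^\ulambda$. Finally, by (H1)
and (H2), conditions (1) and (3) hold for the same finite number of
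multipartitions of rank $n$. Hence the three conditions are equivalent.
\end{proof}

\subsection{Remark}
The argument also gives monomials with prescribed leading term, as in
\cite[\S4]{AJ}.

\begin{rem}
In the undeformed Fock space, the divided power $f_i^{(k)}$ sends a
multipartition to the sum of all those obtained from it by adding $k$ nodes
of residue $i$. Let $(i_1,k_1),\dots,(i_r,k_r)$ be the pairs produced by
applying Corollary \ref{delete} repeatedly to a Kleshchev multipartition
$\ulambda$ until $\uempty$ is reached. Then
$$
f_{i_1}^{(k_1)}\cdots f_{i_r}^{(k_r)}\uempty
=\ulambda+\sum_{\unu\prec\ulambda}c_\unu\,\unu,\qquad c_\unu\in\Z_{\geq0}.
$$
This follows by induction from Lemma \ref{lex}. The coefficient of $\ulambda$
is $1$ because, in the notation of that lemma, $\umu$ is the smallest
multipartition for $\prec$ that can be obtained from $\ulambda$ by removing
$k$ nodes of residue $i$.
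\end{rem}

\begin{thebibliography}{99}

\bibitem{A}
{\sc S.~Ariki}, On the classification of simple modules for cyclotomic Hecke
algebras of type $G(m,1,n)$ and Kleshchev multipartitions, Osaka J. Math.
\textbf{38} (2001), 827--837.

\bibitem{AJ}
{\sc S.~Ariki and N.~Jacon}, Dipper-James-Murphy's conjecture for Hecke
algebras of type $B_n$, arXiv:math/0703447.

\bibitem{AKT}
{\sc S.~Ariki, V.~Kreiman and S.~Tsuchioka}, On the tensor product of two
basic representations of $U_v(\widehat{sl}_e)$, Adv. Math. \textbf{218}
(2008), 28--86.

\bibitem{AM}
{\sc S.~Ariki and A.~Mathas}, The number of simple modules of the Hecke
algebras of type $G(r,1,n)$, Math. Z. \textbf{233} (2000), 601--623.

\bibitem{DJMa}
{\sc R.~Dipper, G.~James and A.~Mathas}, Cyclotomic $q$-Schur algebras,
Math. Z. \textbf{229} (1998), 385--416.

\bibitem{DJM}
{\sc R.~Dipper, G.~James and G.~E.~Murphy}, Hecke algebras of type $B_n$ at
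roots of unity, Proc. London Math. Soc. \textbf{70} (1995), 505--528.

\bibitem{F}
{\sc M.~Fayers}, Simultaneous core multipartitions, arXiv:1709.00079.

\bibitem{Hu}
{\sc J.~Hu}, On a generalisation of the Dipper-James-Murphy conjecture,
J. Combin. Theory Ser. A \textbf{118} (2011), 78--93.

\bibitem{HZW}
{\sc J.~Hu, K.~Zhou and D.~Wang}, On the generalised Dipper-James-Murphy
conjecture in quantum characteristic $2$, Monatsh. Math. \textbf{181} (2016),
629--642.

\bibitem{J}
{\sc N.~Jacon}, Kleshchev multipartitions and extended Young diagrams,
Adv. Math. \textbf{339} (2018), 367--403.

\bibitem{JL}
{\sc N.~Jacon and C.~Lecouvey}, Keys and Demazure crystals for Kac-Moody
algebras, arXiv:1909.09520.

\bibitem{JM}
{\sc G.~James and A.~Mathas}, The Jantzen sum formula for cyclotomic
$q$-Schur algebras, Trans. Amer. Math. Soc. \textbf{352} (2000), 5381--5404.

\bibitem{L}
{\sc P.~Littelmann}, A plactic algebra for semisimple Lie algebras,
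Adv. Math. \textbf{124} (1996), 312--331.

\end{thebibliography}
\end{document}
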